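\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Bond Statistics of a Tetravalent Colloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, at every temperature, the model of four repelling disclinations
that underlies the proposal to give nematic-coated colloids a four-fold
valence. The partition function and all joint moments of the six bond angles
reduce to one integral over a product of three hypergeometric functions. We
obtain the variance, correlations and full distribution of the bond angles,
and the energy needed to bend a bond through any angle. Earlier results were
limited to the harmonic approximation, a sum rule for the mean, and a
discrete set of temperatures.
\end{abstract}
\maketitle

Particles that bind along a few fixed directions are natural building blocks
for open lattices and micron-scale ``molecules.'' Topology offers one way to
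supply the directions. A sphere coated with a two-dimensional nematic carries
four disclinations, which form a regular tetrahedron in the ground state
\cite{lp}, and Nelson proposed anchoring linkers at their cores \cite{nel}.
A divalent version has since been realized with nanoparticles \cite{dv}, and
four-defect textures have been observed in nematic shells \cite{shells}. The
stiffness of a monolayer coating may be only a few $k_BT$, so it is important
to know how well the bond angles survive thermal agitation.

This question has been treated by expanding to second order about the ground
state \cite{nel,vn,kon}. More is known in another language, because the
defects form a four-particle logarithmic plasma on the sphere. That plasma is
solvable at one special coupling \cite{cai}. Polynomial expansions give exact
results, one coupling at a time, whenever the Boltzmann factor is the squared
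modulus of a polynomial \cite{poly,tf}. At general coupling, a sum rule fixes
the mean cosine of the bond angle \cite{tf}, and the problem with
\emph{three} particles has a product formula \cite{ckop}. We know of no
solution for four. Here we give one, valid even when the six pairs have six
different real couplings.

Let unit vectors ${\bf m}_i$ locate the defects, with
$\cos\beta_{ij}={\bf m}_i\cdot{\bf m}_j$. For a rigid sphere and a single
Frank constant $K$, the energy is \cite{lp,nel}
\begin{equation}
F=-\frac{\pi K}{4}\sum_{i<j}\ln s_{ij}+{\rm const.},\qquad
s_{ij}=\frac{1-\cos\beta_{ij}}{2}.
\label{F}
\end{equation}
As in Ref.~\cite{nel}, the cores are pointlike, and thermally excited defect
pairs enter only through the value of $K$. By ``exact'' we mean exact for
this model. The Boltzmann weight is $\prod s_{ij}^{\nu}$, and we use the
abbreviations
\begin{equation}
\nu=\frac{\pi K}{4k_BT},\qquad \kappa=3\nu+2 .
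\end{equation}

Now give each pair its own exponent $\nu_{ij}=\nu_{ji}\ge0$, and set
$d_i=\sum_{j\ne i}\nu_{ij}$ and $D=\sum_{i<j}\nu_{ij}$. Our main result is
\begin{equation}
I\equiv\int\prod_{i=1}^4\frac{d^2m_i}{4\pi}\prod_{i<j}s_{ij}^{\nu_{ij}}
=\frac{\Gamma(3+D)\prod_{i<j}\Gamma(1+\nu_{ij})}{\prod_i\Gamma(2+d_i)}
\int_0^\infty dt\,f_{12,34}\,f_{13,24}\,f_{14,23},
\label{main}
\end{equation}
where there is one factor for each pair of opposite edges of the tetrahedron,
\begin{equation}
f_{ij,kl}(t)={}_2F_1(1+\nu_{ij},1+\nu_{kl};1;-t).
\end{equation}
When all exponents equal $\nu$, Pfaff's transformation gives
$f=y^{\nu+1}P_\nu(2y-1)$, where $y=1/(1+t)$ and $P_\nu$ is a Legendre
function. The partition function is therefore
\begin{equation}
{\cal Z}=\frac{\Gamma(6\nu+3)\,\Gamma(\nu+1)^6}{\Gamma(3\nu+2)^4}
\int_0^1dy\;y^{3\nu+1}\,[P_\nu(2y-1)]^3 .
\label{Z}
\end{equation}
Every joint moment $\langle\prod s_{ij}^{n_{ij}}\rangle$ is Eq.~(\ref{main})
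at $\nu_{ij}=\nu+n_{ij}$, divided by ${\cal Z}$. Since the $s_{ij}$ are
bounded, these moments determine the joint distribution of all six angles.

To derive Eq.~(\ref{main}), we represent each defect by a spinor. Gaussian
spinor integrals and the Pl\"ucker relation below are standard tools for spin
networks, where they are applied with integer exponents \cite{fh}. Let
$\lambda_1,\dots,\lambda_4$ be independent complex two-vectors with density
$\pi^{-2}e^{-|\lambda|^2}$, forming the columns of a $2\times4$ matrix
$\Lambda$. The directions
${\bf m}_i=\lambda_i^\dagger\boldsymbol{\sigma}\lambda_i/|\lambda_i|^2$ are
uniform on the sphere. They are independent of the squared norms
$\rho_i=|\lambda_i|^2$, which have density $\rho e^{-\rho}$. The minors
$p_{ij}=\det(\lambda_i,\lambda_j)$ obey $|p_{ij}|^2=\rho_i\rho_js_{ij}$. The
Gaussian average of $\Phi=\prod_{i<j}|p_{ij}|^{2\nu_{ij}}$ is thus
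\begin{equation}
\langle\Phi\rangle_G=I\,\prod_i\Gamma(2+d_i).
\label{g1}
\end{equation}

Six complex numbers are the minors of a $2\times4$ matrix precisely when they
lie on the Pl\"ucker cone
\begin{equation}
w_1+w_2+w_3=0,\qquad
(w_1,w_2,w_3)=(p_{12}p_{34},\,-p_{13}p_{24},\,p_{14}p_{23}).
\label{pl}
\end{equation}
Let $U=\sum_{i<j}|p_{ij}|^2=\det\Lambda\Lambda^\dagger$. A unitary mixing of
the four columns acts unitarily on the $p_{ij}$ and multiplies $w_1+w_2+w_3$
by a phase. It can carry any point of the cone with $U=1$ to any other,
because any orthonormal pair of rows can be rotated into any other. This
section of the cone therefore has a unique invariant probability measure. Let
$\bar\Phi$ be the average of $\Phi$ in that measure. The Gaussian ensemble is
invariant and $\Phi$ scales as $U^D$, so
\begin{equation}
\langle\Phi\rangle_G=\bar\Phi\,\langle U^D\rangle_G
=\bar\Phi\;\frac{\Gamma(4+D)\,\Gamma(3+D)}{3!\,2!}.
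\label{g2}
\end{equation}
The last step follows by orthogonalizing the two rows, which makes $U$ the
product of the squared norms of independent Gaussian vectors with four and
three complex components.

The key step is to compute $\bar\Phi$ in a second invariant ensemble, in
which the minors are themselves Gaussian variables, subject only to
Eq.~(\ref{pl}):
\begin{equation}
{\cal N}=\int\prod_{i<j}\frac{d^2p_{ij}}{\pi}\;e^{-U}\,
\delta^{(2)}(w_1+w_2+w_3)\,\Phi=C\,\bar\Phi\,\Gamma(4+D).
\label{N}
\end{equation}
The constraint is regular except at $p=0$. The constrained measure scales as
$|p|^{12-4}$, which gives the radial measure $U^3dU$ and a constant $C$ that
does not depend on the exponents. Apart from the delta function, the
integrand splits into three independent factors. Integrating over $p_{12}$
and $p_{34}$ at fixed product $w_1$ leaves the weight
\begin{equation}
h_1(w_1)=\frac{2}{\pi}\,|w_1|^{\nu_{12}+\nu_{34}}
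K_{\nu_{12}-\nu_{34}}(2|w_1|),
\label{h}
\end{equation}
where $K_n$ is a modified Bessel function, and likewise for $w_2$ and $w_3$.
Thus ${\cal N}$ is the convolution $h_1*h_2*h_3$ evaluated at the origin.

Each $h_k$ is integrable and square integrable, so we may use Fourier
inversion, with
$\delta^{(2)}(w)=\pi^{-2}\int d^2k\,e^{2i\,{\rm Re}(\bar kw)}$. In terms of
$t=|k|^2$, $u=|p_{12}|^2$ and $v=|p_{34}|^2$, the transform of $h_1$ is
\begin{equation}
\int_0^\infty\!\!\int_0^\infty du\,dv\;u^{\nu_{12}}v^{\nu_{34}}e^{-u-v}
J_0(2\sqrt{tuv})=\Gamma(1+\nu_{12})\,\Gamma(1+\nu_{34})\,f_{12,34}(t).
\end{equation}
This follows for $t<1$ by expanding $J_0$, and for all $t\ge0$ by
analyticity. Hence
\begin{equation}
{\cal N}=\frac1\pi\prod_{i<j}\Gamma(1+\nu_{ij})
\int_0^\infty dt\,f_{12,34}\,f_{13,24}\,f_{14,23}.
\label{N2}
\end{equation}
When all exponents vanish, $f=1/(1+t)$ and ${\cal N}=1/(2\pi)$, so
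$C=1/(12\pi)$. Eliminating $\bar\Phi$ among Eqs.~(\ref{g1}), (\ref{g2}),
(\ref{N}) and (\ref{N2}) proves Eq.~(\ref{main}).

Two limits provide checks. If the fourth defect is decoupled, the $t$
integral equals $1/(2+D)$ and we recover the three-point formula of
Ref.~\cite{ckop}. At $\nu=1$, Eq.~(\ref{Z}) gives ${\cal Z}=1/96$, the
determinantal value \cite{cai}.

We now turn to the fidelity of the bonds. Write $\vartheta=t\,d/dt$,
$b=\nu+1$ and $f={}_2F_1(b,b;1;-t)$, and let
$[X]=\int_0^\infty X\,dt/\int_0^\infty f^3dt$. The hypergeometric series
shows that raising $\nu_{12}$ by one is equivalent to applying
$\vartheta+1+\nu_{12}$ to $\Gamma(1+\nu_{12})f_{12,34}$. Because $f$ decays
as $t^{-b}\ln t$, integration by parts gives $[\vartheta X]=-[X]$ for $X=f^3$
and $X=f^2\vartheta f$. Therefore $[f^2\vartheta f]=-1/3$ and
$[f^2\vartheta^2f]=1/3-\chi/9$, where
\begin{equation}
\chi(\nu)=18\,[\,f\,(\vartheta f)^2\,].
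\end{equation}
It follows that
\begin{equation}
[f^2(\vartheta+b)f]=\frac\kappa3,\quad
[f^2(\vartheta+b)^2f]=\frac{\kappa^2+2-\chi}{9},\quad
[f\{(\vartheta+b)f\}^2]=\frac{2\kappa^2-2+\chi}{18}.
\label{br}
\end{equation}

Upon including the remaining Gamma functions of Eq.~(\ref{main}), the first
of these gives $\langle s_{12}\rangle=(2\kappa-1)/(3\kappa)$, or
\begin{equation}
\langle\cos\beta_{ij}\rangle=-\frac{\nu}{3\nu+2}
=-\frac13+\frac{8k_BT}{9\pi K}+O(T^2).
\label{mean}
\end{equation}
This is the known sum rule \cite{tf}. Its linear term is half the value
quoted in Refs.~\cite{nel,vn}. The coefficient $8/(9\pi)$ also follows from
equipartition applied to Eqs.~(45) and (48) of Ref.~\cite{vn}, so the
difference lies in the last step of that calculation.

The mean says little about the width of the distribution, for which we need
the second moments. For identical, opposite and adjacent edges,
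Eq.~(\ref{br}) gives
\begin{align}
\langle s_{12}^2\rangle&=
\frac{2(2\kappa-1)\{(\kappa+1)(\kappa+2)-\chi\}}{9\kappa(\kappa+1)^2},
\label{s2}\\
\langle s_{12}s_{34}\rangle&=
\frac{2(2\kappa-1)(\kappa^2+2-\chi)}{9\kappa^3},\\
\langle s_{12}s_{13}\rangle&=
\frac{(2\kappa-1)(2\kappa^2-2+\chi)}{9\kappa^2(\kappa+1)}.
\end{align}
The whole covariance matrix thus depends on the single function $\chi$. In
particular,
\begin{equation}
{\rm Var}(\cos\beta_{ij})=\frac{4(2\kappa-1)}{9\kappa^2(\kappa+1)}
\left(3\kappa+1-\frac{2\kappa\chi}{\kappa+1}\right).
\label{var}
\end{equation}
For integer $\nu$ the integrands are polynomials in $y$, and
$\chi=3$, $4$ and $1926/463$ at $\nu=0$, $1$ and $2$. The last value gives
$64(3\langle s_{12}^2\rangle-\frac43)=-256/463=-0.552916\ldots$. This agrees
with the moment $\hat I_4$ for four particles at plasma coupling $2\nu=4$,
obtained by a different method in Ref.~\cite{tf}.

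The function $\chi$ vanishes at low temperatures. To see this, regard
$r_k=|w_k|$ as the sides of the triangle (\ref{pl}), whose area is $\Delta$.
The middle expression in Eq.~(\ref{br}) is the mean of $r_1^2$ in the
ensemble (\ref{N}). Since
$d^2w_1d^2w_2\propto r_1r_2r_3\,dr_1dr_2dr_3/\Delta$, the weight of that
ensemble is
\begin{equation}
\varphi\,\prod_kr_k^{2\mu-1}K_0(2r_k)\,dr_k,\qquad
\varphi=\frac{(r_1r_2r_3)^{2/3}}{\Delta},\qquad \mu=\frac\kappa3,
\end{equation}
with $\varphi=0$ if no triangle exists. Without the factor $\varphi$, the
$r_k$ are independent and have moments
$\langle r^{2n}\rangle_0=\Gamma(\mu+n)^2/\Gamma(\mu)^2$. The required mean is
therefore $\mu^2\langle\varphi\rangle_0'/\langle\varphi\rangle_0$, where the
prime shifts $\mu\to\mu+1$ for $r_1$ alone.

The factor $\varphi$ depends only on the shape of the triangle and is
integrable over shapes. The bound $K_0(2r)\le(\pi/4r)^{1/2}e^{-2r}$ then
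shows that shapes a fixed distance from equilateral contribute an amount
exponentially small in $\mu$. Near the equilateral shape, Heron's formula
gives
\begin{equation}
\varphi\propto1+\tfrac23\sum_kx_k^2+{\rm const.}\;x_1x_2x_3+\cdots,\qquad
x_k=\ln r_k-\tfrac13\sum_l\ln r_l .
\end{equation}
The $n$th cumulant of $\ln r_k$ is $2^{1-n}\psi^{(n-1)}(\mu)$, with $\psi$
the digamma function. The shift raises the mean of $\ln r_1$ by $1/\mu$ and
lowers its variance by $1/(2\mu^2)$. It therefore raises
$\langle\sum x_k^2\rangle_0$ by $1/(3\mu^2)$. The cubic term has zero
Laplacian, so its mean changes only by $O(\mu^{-3})$. The means of the
quartic and quintic terms change by $O(\mu^{-3})$ as well, and the remainder
is itself of that order. The mean of $r_1^2$ is thus
$\mu^2+\frac29+O(1/\mu)$, and comparison with Eq.~(\ref{br}) gives
$\chi=O(1/\nu)$. Dropping $\chi$ from Eq.~(\ref{var}) consequently leaves a
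rational function with an error of order $T^3$, and
\begin{equation}
{\rm Var}(\cos\beta_{ij})=\frac{8}{9\nu}-\frac{76}{81\nu^2}+O(\nu^{-3}).
\end{equation}
The first term is the harmonic result. The leading anharmonic correction
narrows the distribution.

The same spinors yield the probability density $\varrho(s)$ of $s=s_{12}$.
Fix unit spinors $\lambda_1,\lambda_2$ with
$\lambda_1^\dagger\lambda_2=\sqrt{1-s}$. Expand the two Gaussian spinors as
$\lambda_3=\alpha_1\lambda_1+\alpha_2\lambda_2$ and
$\lambda_4=\alpha_1'\lambda_1+\alpha_2'\lambda_2$, and regroup the
coefficients into new spinors $\xi_j=(\alpha_j,\alpha_j')$. The Jacobian is
$s^2$, and
\begin{align}
\Phi&=s^{6\nu}\,|\alpha_1\alpha_1'\alpha_2\alpha_2'|^{2\nu}\,
|\det(\xi_1,\xi_2)|^{2\nu},\\
|\lambda_3|^2+|\lambda_4|^2&=|\xi_1|^2+|\xi_2|^2
+2\sqrt{1-s}\;{\rm Re}\,\xi_1^\dagger\xi_2 .
\end{align}
At fixed $s$, the Gaussian average of $\Phi$ is
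$\Gamma(\kappa)^2{\cal Z}\varrho(s)$.

The $\xi_j$ define two points on a sphere, with polar angles $\theta_j$. Let
$z$ be the squared sine of half the angle between them. Averaging the cross
term in the Gaussian over the relative phase of $\xi_1$ and $\xi_2$ gives
$\sum_n\{(1-s)(1-z)|\xi_1|^2|\xi_2|^2\}^n/n!^2$. Each of the two radial
integrals then gives $\Gamma(\kappa+n)$, and the sum is hypergeometric:
\begin{equation}
\varrho(s)=\frac{s^{6\nu+2}}{\cal Z}\int_0^1dz\;z^\nu q(z)\;
{}_2F_1\big(\kappa,\kappa;1;(1-s)(1-z)\big).
\label{rho}
\end{equation}
Here $q(z)$ is the density of $z$ when each point carries the weight
$(\frac14\sin^2\theta)^\nu$. Expanding this weight in Legendre polynomials
and using the addition theorem, we find
\begin{equation}
q(z)=\sum_{n\ge0}(4n+1)\,c_n^2\,P_{2n}(1-2z),\qquad
c_n=\frac{\Gamma(\nu+1)^2}{\Gamma(2\nu+2)}\,
\frac{(\frac12)_n(-\nu)_n}{n!\,(\nu+\frac32)_n},
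\end{equation}
where $(x)_n$ is the rising factorial. The series converges absolutely by
Parseval's theorem.

The case $\nu=2$, or $K=8k_BT/\pi$, has a special significance, because
disclination pairs unbind there \cite{stein}. (The threshold quoted in
Ref.~\cite{nel} has the nematic factor of four in the denominator rather than
the numerator.) At this coupling
${\cal Z}\varrho(s)/s^2=\sum_{n=0}^4g_ns^n$ is a quartic. Its coefficients
are the residues of $I=\sum_ng_n/(x+n+1)$, regarded as a function of
$x=\nu_{12}$ with the other exponents equal to 2. Equation~(\ref{main}) gives
\begin{equation}
I=\frac{32\,\Gamma(13+x)\Gamma(1+x)}{7!^2\,\Gamma(6+x)^2}
\int_0^1dy\,y^{5+x}P_2(2y-1)^2\;{}_2F_1(1+x,-2;1;1-y).
\end{equation}
At $x=-1,\dots,-5$ the integral equals $\frac2{35}$, $\frac{11}{140}$,
$\frac9{70}$, $\frac{39}{140}$ and $\frac{51}{35}$. Hence
${\cal Z}=463/1543500$ and
\begin{equation}
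\varrho(s)=\frac{35}{463}\,s^2\,(220-440s+324s^2-104s^3+17s^4)
\qquad(\nu=2).
\label{kt}
\end{equation}
If $K$ is read as the renormalized stiffness, which is customary but which we
do not prove, this is the universal bond angle distribution of a large sphere
at the transition. It has $\langle\cos\beta\rangle=-1/4$ and variance
$0.204$, where harmonic theory predicts a variance of $0.444$. The density at
the tetrahedral value $s=2/3$ exceeds that for antipodal defects by only
13\%.

At low temperatures, Laplace's method shows that $-k_BT\ln\varrho(s)$ tends
to $V(s)$, the energy needed to hold one bond at $s$ while the other defects
relax. This potential can also be found exactly. For any configuration and
any positive exponents, choose spinors with $|\lambda_i|^2=d_i$. Then
${\rm tr}\,\Lambda\Lambda^\dagger=2D$, so
$\sum_{i<j}d_id_js_{ij}=\det\Lambda\Lambda^\dagger\le D^2$. The weighted
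inequality of arithmetic and geometric means now gives
\begin{equation}
\prod_{i<j}s_{ij}^{\nu_{ij}}\le\prod_{i<j}(s_{ij}^*)^{\nu_{ij}},\qquad
s_{ij}^*=\frac{D\,\nu_{ij}}{d_id_j}.
\label{gs}
\end{equation}
The bound is attained whenever $\sqrt{\nu_{12}\nu_{34}}$,
$\sqrt{\nu_{13}\nu_{24}}$ and $\sqrt{\nu_{14}\nu_{23}}$ obey the triangle
inequalities. We can then solve Eq.~(\ref{pl}) with $|p_{ij}|^2=D\nu_{ij}$,
and take the rows of $\Lambda$ to be orthogonal, each with squared norm $D$.
For such a matrix $\sum_j|p_{ij}|^2=D|\lambda_i|^2$, so $|\lambda_i|^2=d_i$
and $s_{ij}=s_{ij}^*$.

Take $\nu_{12}=\gamma$ with $0<\gamma\le4$, and set the other exponents equal
to one. The optimum has $s_{34}=(5+\gamma)/9$, and its four cross bonds have
$s_{ij}=(5+\gamma)/(6+3\gamma)$. It must also minimize Eq.~(\ref{F}) among
all configurations with the same $s_{12}$. Measuring energy from the
tetrahedron, we obtain
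\begin{equation}
V=\frac{\pi K}{4}\left(6\ln\frac{4+2\gamma}{5+\gamma}-\ln\gamma\right),
\qquad s=\frac{\gamma(5+\gamma)}{(2+\gamma)^2}.
\label{V}
\end{equation}
As $\gamma$ runs from 0 to 4, $s$ increases from 0 to 1, so every bond angle
is covered.

At $\gamma=4$ the defects form a square on a great circle, with
$V=\frac{\pi K}{2}\ln\frac{32}{27}\approx0.27K$. This is exactly the barrier
to turning the labeled tetrahedron into its mirror image. Any such path meets
a coplanar configuration, and for four points on a circle Hadamard's
inequality for the Vandermonde determinant gives $\prod s_{ij}\le1/16$, the
value for the square. For rods of aspect ratio 10, Ref.~\cite{nel} estimates
$K\approx10k_BT$, which makes the barrier only $2.7k_BT$. A particle with
four different linkers should therefore not be expected to keep its
handedness while the coating remains fluid.

We have shown that the thermal statistics of the four-defect model reduce to
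quadratures at all temperatures. Lower valences are special cases. For the
trivalent state of Ref.~\cite{kon}, the exponents $\nu_{12}=\nu_{13}=2\nu$
and $\nu_{23}=\nu$ give $\langle s_{12}\rangle=(5\nu+2)/(6\nu+4)$ and
$\langle s_{23}\rangle=(5\nu+2)(\nu+1)/(3\nu+2)^2$. As $T\to0$, these
reproduce the angles $131.8^\circ$ and $96.4^\circ$ found there. Our method
relies on the fact that four spinors obey a single Pl\"ucker relation, and we
have not extended it to the 8 or 12 defects of tetratic and hexatic coatings.
It also leaves out unequal splay and bend constants, which distort the
tetrahedron \cite{sbx}. Equations~(\ref{var}) and (\ref{rho}) provide an
exact baseline against which such effects could be measured.

\end{document}
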